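\documentclass[seceq]{ptptex}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{Pseudogap of Color Superconductivity\\ to All Orders in the Static Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{
We study the quark density of states near the Fermi surface above the critical temperature $T_c$ of two-flavor color superconductivity, keeping the static fluctuations to all orders. For arbitrary pair and magnetic gluon fields it is at least one third of the free value. For any reflection-positive ensemble of these fields, at any coupling, its average over a specified window around the Fermi energy lies below the free value. For the Gaussian soft mode in three dimensions we sum all self-energy and vertex corrections, with an explicit error bound that remains valid at $T_c$. As $T_c/\mu\to0$ the pseudogap becomes a Lorentzian, whose relative depth at $T_c$ is $1/[2\ln(\mu/T_c)]$. The T-matrix approximation gives twice this depth and half the correct width.
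}

\begin{document}
\maketitle

\section{Introduction}

Quark matter at large chemical potential $\mu$ and low temperature $T$ is expected to be a color superconductor\cite{BL}. At the densities of compact stars and heavy-ion collisions, the ratio $T_c/\mu$ is far larger than its counterpart in metals. The diquark pair field therefore fluctuates strongly even in the normal phase.

Kitazawa, Koide, Kunihiro and Nemoto\cite{KKKN,KKKN2} found numerically that these fluctuations produce a {\em pseudogap} in the density of states (DOS) $N(\omega)$. They obtained $N(0)/N_0\simeq0.55$ at $\mu=400$ MeV and $\varepsilon\equiv(T-T_c)/T_c=0.01$, where $N_0$ is the free DOS. They also suggested that the effect is common to strongly coupled superconductors in any dimension. Their T-matrix approximation (T-approximation) keeps a single propagator of the soft mode in the self-energy and omits the gluons. The same approximation is used in the recent account of the subject\cite{KK26}. Its accuracy near $T_c$, where the expansion in the soft mode has no small parameter, has remained unknown.

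More is known for electrons. The first-order correction to the DOS of a clean superconductor diverges at $T_c$\cite{LV}. Lange, Tsyplyatyev and Kopietz\cite{LTK} studied the critical pseudogap in three dimensions with a truncated functional renormalization group, and found a logarithmically enhanced damping rate. In the one-dimensional fluctuating gap model, Sadovskii's summation of all diagrams turned out to be approximate\cite{Sad}. Exact solutions of that model exist for white noise, for infinite correlation length and for pure phase diffusion\cite{Bar}. Other ensembles have been treated numerically, including a two-dimensional superconductor reduced to straight trajectories\cite{Mon}. To our knowledge, no calculation of the three-dimensional pseudogap at $T_c$ has come with a bound on the omitted diagrams.

In this paper we give such a calculation, for static fluctuations and quarks near the Fermi surface. We first derive a lower bound on the DOS, Eq.~(\ref{floor}), and a lower bound on the averaged depth of the pseudogap, Eq.~(\ref{exist}). Both allow for gluons and non-Gaussian fluctuations of any strength. We then obtain our main result, the asymptotically exact shape (\ref{main}) of the pseudogap produced by the soft mode.

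\section{Formalism}

We take the two-flavor Nambu--Jona-Lasinio model of Ref.~\citen{KKKN} in the chirally symmetric phase. Introducing the pair field, and allowing a magnetic gluon field in the covariant derivative, we have
\begin{equation}
{\cal L}=\bar\psi(i\gamma^\nu D_\nu+\mu\gamma^0)\psi
+\frac12\sum_A\left(\Delta_A\bar\psi i\gamma_5\tau_2\lambda_A\psi^C+{\rm h.c.}\right)
-\frac{|\Delta|^2}{4G_C}.
\end{equation}
Two simplifications define our model. We keep only the zero Matsubara modes of the bosonic fields, and we linearize the quark dispersion at the Fermi surface (the Andreev approximation). The word ``exact'' below always refers to this model.

A quark then moves on a straight line with coordinate $s$, and the pair field converts it into a hole that retraces the line. Parallel transport to $s=0$ removes the gluon field from the quark equation. With $\phi(s)\in{\bf C}^3$ the transported pair field, the Hamiltonian for each flavor and helicity is
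\begin{equation}
h=\left(\begin{array}{cc}-i\partial_s&[\phi]\\ {[\phi]}^\dagger&i\partial_s\end{array}\right),
\qquad [x]_{ij}\equiv\epsilon_{ijk}x_k .
\end{equation}
The field $\phi$ is defined up to a constant color rotation, which we include in the ensemble average $\av{\cdots}$. We assume that $\phi$ is continuous, is not identically zero and has finite moments. Its distribution is taken to be invariant under translations and under $s\to-s$, and independent of the direction of the line.

The DOS smeared with a Lorentzian of half-width $\eta>0$ is
\begin{equation}
N_\eta(\omega)=-\frac{2N_0}{3}\,\im\av{{\rm tr}\,G^R(0,0)},\qquad N_0=\frac{6\mu^2}{\pi^2}.
\end{equation}
Here $G^R$ is the quark block of $(\omega+i\eta-h)^{-1}$, and its value at coincident points is the mean of the two one-sided limits. We shall use the variable
\begin{equation}
p=2\eta-2i\omega,\qquad \re p>0 .
\end{equation}

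To construct $G^R$ we use Riccati amplitudes\cite{Sch}. A solution $(u,v)$ of the eigenvalue equation of $h$ at energy $\omega+i\eta$ obeys
$(|v|^2-|u|^2)'=\re p\,(|u|^2+|v|^2)$.
The solutions decaying to the left therefore have $u=-i\hat av$, and those decaying to the right have $v=-i\hat bu$, with matrices $\hat a,\hat b$ of norm less than one. These satisfy
\[
\hat a'=-p\hat a+[\phi]-\hat a[\phi]^\dagger\hat a,\qquad
-\hat b'=-p\hat b+[\phi]^\dagger-\hat b[\phi]\hat b ,
\]
and are obtained by starting from zero at a point that is sent to $-\infty$ and $+\infty$, respectively.

The color structure is preserved by these equations. With $x\cdot y=\sum_ix_iy_i$, one has
\begin{equation}
[x][y]^T=x\cdot y-yx^T,\qquad [x][y]^T[x]=(x\cdot y)[x].
\label{alg}
\end{equation}
Hence $\hat a=[a]$ and $\hat b=[b]^T$, where $|a|,|b|<1$ and
\begin{equation}
a'=-pa+\phi-(\phi^*\!\cdot a)a,\qquad -b'=-pb+\phi^*-(\phi\cdot b)b .
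\label{ric}
\end{equation}
At the source of the Green function $u$ jumps by $-i$ and $v$ is continuous, which gives
$G^R(0,0)=-\frac i2(1-\hat a\hat b)(1+\hat a\hat b)^{-1}$.
By Eq.~(\ref{alg}), $\hat a\hat b$ has the eigenvalues $0,w,w$ with $w=a\cdot b$. Thus
\begin{equation}
\frac{N_\eta(\omega)}{N_0}=\frac13+\frac23\,\re\left\langle\frac{1-w}{1+w}\right\rangle .
\label{dos}
\end{equation}

The amplitude $b$ can be eliminated. Put $\dot a=\partial a/\partial p$. Equation (\ref{ric}) gives
\[
w'=(\phi\cdot b-\phi^*\!\cdot a)(1+w),\qquad
(b\cdot\dot a)'=(\phi\cdot b-\phi^*\!\cdot a)\,b\cdot\dot a-(1+w)\,\phi^*\!\cdot\dot a-w,
\]
so that
\begin{equation}
\left(\frac{b\cdot\dot a}{1+w}\right)'=-\phi^*\!\cdot\dot a-\frac{w}{1+w}.
\label{total}
\end{equation}
The left-hand side averages to zero by translation invariance, provided that the quantity in parentheses is integrable. To check this, multiply
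$\frac12(|a|^2)'=-\re p\,|a|^2+(1-|a|^2)\re(\phi^*\!\cdot a)$
by $|a|^{2k-2}$, average, and sum over $k\ge1$. The result is $\sum_k\av{|a|^{2k}}\le\av{|\phi|}/\re p$, and likewise for $b$. Integrability follows from $|1+w|^{-1}\le\sum_{k\ge0}|a|^k|b|^k$ and Cauchy's estimate $|\dot a|\le1/\re p$. Equations (\ref{dos}) and (\ref{total}) now yield a relation of the Thouless type\cite{Th},
\begin{equation}
\frac{N_\eta(\omega)}{N_0}=1+\re\frac{dF}{dp},\qquad F(p)\equiv\frac43\av{\phi^*\!\cdot a}.
\label{F}
\end{equation}

To estimate $F$ we use reflection positivity\cite{OS}. For tensor-valued functionals $X,Y$ of the field at $s\le0$, define
$(X,Y)=\av{(X^\theta)^*\!\cdot Y}$,
where $X^\theta$ is $X$ evaluated on the reflected field $\phi(-s)$. The ensemble is reflection positive if $(X,X)\ge0$, and we assume this from now on. It holds for the Ginzburg--Landau theory, with or without the quartic term and the gluons, when only the transverse directions are regularized. Indeed, $s$ is then the Euclidean time of a quantum system.

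In the resulting Hilbert space, translation to the left by $x$ is $e^{-xH}$ with $H=H^\dagger\ge0$, so that $HX=X'$. The spectral measure $\nu\ge0$ of the gauge-invariant two-point function, and its transform $\Phi$, are defined by
\begin{equation}
\av{\phi^*(s)\cdot\phi(0)}=3\int d\nu(\lambda)\,e^{-\lambda|s|},\qquad
\Phi(x)=4\int\frac{d\nu(\lambda)}{\lambda+x}.
\label{nu}
\end{equation}

Following an idea of Berezinskii\cite{Ber}, we consider all powers of the reflection amplitude, $\Psi=(a,a^{\otimes2},a^{\otimes3},\dots)$. Let $B$ be the symmetrized tensor product with $\phi(0)$. Since $\phi(0)$ is unchanged by the reflection, $B^\dagger$ is contraction with $\phi^*(0)$. Applying Eq.~(\ref{ric}) to $a^{\otimes k}$ and dividing by the rank $k$, we obtain the linear equation
\begin{equation}
J\Psi=\phi,\qquad J=p+H/k+B^\dagger-B .
\label{lin}
\end{equation}
Here only ranks $k\ge1$ occur, and $\phi$ stands for $(\phi(0),0,\dots)$.

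The coupling $B^\dagger-B$ is anti-Hermitian and anticommutes with $P=(-1)^{k-1}$. This permits variational estimates like those developed for exclusion processes\cite{LQSY}. Define
\[
\|X\|_\pm^2=\left(X,(\re p+H/k)^{\pm1}X\right).
\]
Take a trial vector $t$ with finitely many components, each a polynomial in the field and differentiable in $s$. Let $r=\phi-Jt$ and $d=\Psi-t$, so that $Jd=r$. Then
\begin{equation}
\|d\|_+^2=\re(d,r),\qquad{\rm hence}\quad \|d\|_+\le\|r\|_- .
\label{energy}
\end{equation}
With a tilde denoting quantities at $p^*$, we also have $(\phi,d)=(\tilde J\tilde\Psi,Pd)=(\tilde\Psi,Pr)$. Both identities are justified by cutting the sum over ranks at a large $k$: the boundary terms are at most $\av{|\phi||a|^k}$, which tends to zero. Writing $R=(\tilde d,Pr)$, we arrive at
\begin{equation}
\frac34F=(\phi,t)+(\tilde t,Pr)+R,\qquad |R|\le\|\tilde r\|_-\|r\|_- .
\label{var}
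\end{equation}

For real $p$ the operator $PJ$ is symmetric and $R$ is real. Split $r$ into its parts $r_{\rm o}$ and $r_{\rm e}$ of odd and even rank. Equation (\ref{energy}) gives
$R=2\re(d,r_{\rm o})-\|d\|_+^2=\|d\|_+^2-2\re(d,r_{\rm e})$, and therefore
\begin{equation}
-\|r_{\rm e}\|_-^2\le R\le\|r_{\rm o}\|_-^2 .
\label{sided}
\end{equation}

It remains to specify the soft mode. Without gluons, the standard weak-coupling Ginzburg--Landau coefficients\cite{BL,LV} give the weight $e^{-S}$, with
\begin{equation}
S=\frac1{4\pi g}\int d^3x\left(|\nabla\Delta|^2+m^2|\Delta|^2+3|\Delta|^4\right),\qquad
g=\frac{6\pi^3T_c^3}{7\zeta(3)\mu^2}.
\label{GL}
\end{equation}
Here $m=\sqrt\varepsilon/\xi_0$ and $\xi_0^2=7\zeta(3)/(48\pi^2T_c^2)$. The ring diagrams of Ref.~\citen{KKKN} correspond to the Gaussian part of $S$. Put $\lambda=(q_\perp^2+m^2)^{1/2}$ and cut off the transverse momentum at $\lambda=\Lambda\sim1/\xi_0$. One finds
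\begin{equation}
d\nu=g\,d\lambda\quad(m<\lambda<\Lambda),\qquad \Phi(x)=4g\ln\frac{\Lambda+x}{m+x}.
\label{soft}
\end{equation}
The Gaussian average of Eq.~(\ref{dos}) contains every diagram, nested or crossed, in which soft-mode propagators are attached to the quark line.

For comparison, the T-approximation keeps only $\Sigma^R=-\frac i2\Phi(y)$, where $y=p/2-i\xi$ and $\xi$ is the momentum measured from the Fermi surface. The propagator $-i/[p-y+\Phi(y)/2]$ has a single pole $y_*$ in the right half-plane, by the Schwarz lemma. Closing the $\xi$ contour on that side, and including the arc at infinity, gives $N_\eta/N_0=\re\{2/[1-\Phi'(y_*)/2]-1\}$. This is Eq.~(\ref{F}) with $F$ replaced by the solution of
\begin{equation}
F_T=\Phi(p+F_T/2).
\label{FT}
\end{equation}

\section{Analytical Results and Discussions}

We begin with the largest possible depth of the pseudogap. Since $|w|<1$, the last term of Eq.~(\ref{dos}) is positive in every configuration. Letting $\eta\to0$, we find
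\begin{equation}
N(\omega)\ge N_0/3
\label{floor}
\end{equation}
at all energies. A uniform condensate attains the bound, because it leaves one color unpaired. Equation (\ref{floor}) shows that this third of the DOS survives however the color direction and the gluon field vary in space. The zero eigenvalue of an antisymmetric reflection matrix of odd size, which is responsible for it, is familiar from perfectly conducting channels\cite{AS}. The T-approximation violates the bound at strong coupling: for $g\to\infty$ at fixed $m$ and $\Lambda$, it gives $\Phi'(y_*)\to-2$ and $N(0)\to0$.

Next we show that a pseudogap is always present. Our trial vectors are built from
\begin{equation}
\chi=(p+\Gamma+H)^{-1}\phi=\int_0^\infty dx\,e^{-(p+\Gamma)x}\phi(-x),
\end{equation}
with a parameter $\Gamma$. Let $p$ be real and $t=(\chi,0,\dots)$, so that $r=(\Gamma\chi,B\chi,0,\dots)$. We use the upper bound in Eq.~(\ref{sided}) with $\Gamma=0$, and the lower bound with $\Gamma>0$. This gives
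\begin{equation}
\Phi(p+\Gamma)\le F(p)\le\Phi(p)\qquad{\rm whenever}\quad\|B\chi\|_-^2\le\Gamma\,(\chi,\chi).
\label{two}
\end{equation}
The condition involves only two- and four-point functions. It always holds for large $\Gamma$, because $(p+\Gamma)^2\|B\chi\|_-^2\le\av{|\phi|^4}/p$, whereas $(p+\Gamma)^2(\chi,\chi)\to\av{|\phi|^2}$.

Consider the average of the DOS with a positive, normalized weight peaked at the Fermi energy,
\[
\bar N=\int_{\eta_1}^{\eta_2}\frac{d\eta\,N_\eta(0)}{\eta_2-\eta_1}
=\int\frac{d\omega\,N(\omega)}{2\pi(\eta_2-\eta_1)}\ln\frac{\omega^2+\eta_2^2}{\omega^2+\eta_1^2}.
\]
Let $p_j=2\eta_j$, and let $\Gamma$ satisfy the condition in Eq.~(\ref{two}) at $p_1$. Since $\Phi$ is strictly decreasing, for $p_2>p_1+\Gamma$ we obtain
\begin{equation}
1-\frac{\bar N}{N_0}=\frac{F(p_1)-F(p_2)}{p_2-p_1}\ge\frac{\Phi(p_1+\Gamma)-\Phi(p_2)}{p_2-p_1}>0 .
\label{exist}
\end{equation}
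Neither the coupling nor the dimension has been restricted. In this averaged sense, Eq.~(\ref{exist}) establishes the universality suggested in Ref.~\citen{KKKN}. Some averaging is unavoidable at this level of generality, since a real field of fixed color direction produces a Dyson singularity at $\omega=0$\cite{Bar}.

The window is explicit for a color-symmetric complex Gaussian field with any $\nu$. Inner products of normal-ordered polynomials are then sums over contractions across $s=0$. Each contraction carries an integral over $d\nu(\lambda)$, and $H$ is the sum of the $\lambda$'s. Each $\chi$ supplies a factor $f=1/(\lambda+p+\Gamma)$, conjugated on the reflected side. The color sums for ranks 1, 2 and 3 are 3, 12 and 60. By the Cauchy--Schwarz inequality,
\[
\|B\chi\|_-^2=6\int\frac{d\nu_1d\nu_2\,(f_1+f_2)^2}{2p+\lambda_1+\lambda_2}
\le6\int d\nu_1d\nu_2\left(\frac{f_1^2}{p+\lambda_2}+\frac{f_2^2}{p+\lambda_1}\right)
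=\Phi(p)(\chi,\chi).
\]
One may thus take $\Gamma=\Phi(p)$ in Eq.~(\ref{two}).

We now determine the shape of the pseudogap. For complex $p$, choose $\Gamma$ to solve
\begin{equation}
\Gamma=\Phi(p+\Gamma).
\label{gap}
\end{equation}
A solution exists by Brouwer's theorem, since the right-hand side maps the half-disk $\re\Gamma\ge0$, $|\Gamma|\le\Phi(\re p)$ into itself. At $p^*$ we use $\Gamma^*$. For the trial vector $t=(\chi,\chi\otimes\chi,0,\dots)$, the equation $\chi'=\phi-(p+\Gamma)\chi$ shows that the residual has just three components,
\begin{equation}
r_1=(\Gamma-\phi^*\!\cdot\chi)\chi,\qquad r_2=\Gamma\,\chi\otimes\chi,\qquad r_3=B(\chi\otimes\chi).
\label{res}
\end{equation}
In the Gaussian ensemble the self-contractions of $(\phi^*\!\cdot\chi)\chi$ add up to $(3+1)\chi\int f\,d\nu=\Gamma\chi$. Hence $r_1$ is a normal-ordered cubic polynomial, and is orthogonal to $\tilde\chi$. Equation (\ref{var}) becomes
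\begin{equation}
F=\Gamma-16\Gamma\left(\int f^2d\nu\right)^2+\frac43R,\qquad |R|\le\sum_{k=1}^3\|r_k\|_-^2,
\label{FG}
\end{equation}
where
\begin{eqnarray}
\|r_1\|_-^2&=&12\int\frac{d\nu_1d\nu_2d\nu_3\,|f_1f_2|^2}{\re p+\lambda_1+\lambda_2+\lambda_3},\nonumber\\
\|r_2\|_-^2&=&24|\Gamma|^2\int\frac{d\nu_1d\nu_2\,|f_1f_2|^2}{2\re p+\lambda_1+\lambda_2},\nonumber\\
\|r_3\|_-^2&\le&180\int\frac{d\nu_1d\nu_2d\nu_3\,|f_1f_2|^2}{3\re p+\lambda_1+\lambda_2+\lambda_3}.
\label{norms}
\end{eqnarray}
In the last line we bounded the squared modulus of the kernel $(f_1f_2+f_2f_3+f_3f_1)/3$ by the mean of the three squared moduli.

For the soft mode (\ref{soft}), these integrals stay finite even as $m$ and $\re p$ tend to zero. Put $W=|m+p+\Gamma|$, $\ell=\ln(1+\Lambda/W)$ and $x=\lambda-m$. We use $|f|^2\le1/(x^2+W^2)$ and $\lambda_1+\lambda_2\ge2\sqrt{x_1x_2}$ to get
\[
K\equiv\int|f|^2d\nu\le\frac{\pi g}{2W},\qquad
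\int\frac{d\nu_1d\nu_2\,|f_1f_2|^2}{\lambda_1+\lambda_2}\le\frac{\pi^2g^2}{4W^3}.
\]
The integral over $\lambda_3$ is at most
$g\ln[1+\Lambda/(\lambda_1+\lambda_2)]\le g[\ell+W/(\lambda_1+\lambda_2)]$.
Each triple integral in Eq.~(\ref{norms}) is therefore at most $\pi^2g^3(\ell+1)/(4W^2)$. Collecting the terms,
\begin{equation}
|F-\Gamma|\le\frac{4\pi^2g^2}{W^2}\left[|\Gamma|+\frac{2|\Gamma|^2}{W}+16g(\ell+1)\right]
\label{err}
\end{equation}
for every $g$, every $m\ge0$ and every $p$ in the right half-plane.

To see when this error is small, define $L$ and $\Gamma_0$ by
\begin{equation}
Le^L=\frac{\Lambda}{4g},\qquad \Gamma_0=4gL=4g\ln\frac{\Lambda}{\Gamma_0}.
\end{equation}
By Eq.~(\ref{GL}), $L=2\ln(\mu/T_c)+O(\ln\ln(\mu/T_c))$ for any fixed value of $\Lambda\xi_0$. Let $L\to\infty$, with $m$ and $|p|$ at most a fixed multiple of $\Gamma_0$.

Equation (\ref{gap}) gives $|\im\Gamma|\le2\pi g$ and $4g\ln(\Lambda/W)\le\re\Gamma\le4g\ell$. Since $W\ge\re\Gamma$, the upper bound implies $\re\Gamma\le\Gamma_0+O(g)$. Then $W=O(\Gamma_0)$, and the lower bound implies $\re\Gamma\ge\Gamma_0-O(g)$. Thus $\Gamma=\Gamma_0+O(g)$, and the right-hand side of Eq.~(\ref{err}) is $O(g/L)$. Inserting this $\Gamma$ into Eq.~(\ref{gap}) once more, we obtain
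\begin{equation}
F(p)=4g\ln\frac{\Lambda}{m+\Gamma_0+p}+O(g/L),
\label{Fas}
\end{equation}
uniformly down to $m=0$ and $\eta\to0$.

By Eq.~(\ref{F}), the integral of $N_\eta/N_0-1$ over an energy interval is the difference of $-\frac12\im F$ between its ends. We may therefore take $\eta\to0$ in Eq.~(\ref{Fas}), with the result
\begin{equation}
\frac{N(\omega)}{N_0}=1-\frac1L\,
\frac{1+\sqrt{\varepsilon/\varepsilon_*}}{\left(1+\sqrt{\varepsilon/\varepsilon_*}\right)^2+(2\omega/\Gamma_0)^2}+E(\omega),
\qquad \varepsilon_*=(\xi_0\Gamma_0)^2 .
\label{main}
\end{equation}
The integral of the remainder $E$ over any interval with $|\omega|=O(\Gamma_0)$ is $O(g/L)$, whereas the Lorentzian has area $2\pi g$. In particular, the Lorentzian is accurate to relative order $L^{-1/2}$ in bins of width $\Gamma_0/\sqrt L$, which resolve its entire shape.

At $T_c$ the pseudogap thus has relative depth $1/L$ and half-width $\Gamma_0/2$. Its depth decreases only logarithmically with $T_c/\mu$, although the strength $g/T_c$ of the fluctuations decreases as $(T_c/\mu)^2$. What strong coupling mainly provides is a wide range of temperature, since $\varepsilon_*\simeq139L^2(T_c/\mu)^4$. At large $\varepsilon/\varepsilon_*$, Eq.~(\ref{main}) joins the first-order law $\varepsilon^{-1/2}$\cite{LV}. The scale $\Gamma_0$ itself is not new. It corresponds to the damping rate of order $T_c\sqrt{Gi}\,\ln(1/Gi)$ found in Ref.~\citen{LTK}, where $Gi\sim(T_c/\mu)^4$ is the Ginzburg number.

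The same steps applied to Eq.~(\ref{FT}) give Eq.~(\ref{Fas}) with $\Gamma_0/2$ in place of $\Gamma_0$. At $T_c$ the T-approximation therefore makes the pseudogap {\em twice too deep and twice too narrow}, however small $T_c/\mu$ is. The reason is that it damps the quark but leaves the intermediate hole undamped.

The derivation also covers an ordinary one-component pair field. In that case $N_\eta/N_0=\re\av{(1-w)/(1+w)}$ and $F=2\av{\phi^*a}$. The color sums become 1, 2 and 6, and the factor 4 in $\Phi$ becomes 2. Equation (\ref{main}) follows with $2g$ replacing $4g$ in the definitions of $L$ and $\Gamma_0$, so the depth at $T_c$ is again $1/L$.

Let us turn to the parameters of Refs.~\citen{KKKN} and \citen{KKKN2}: $\mu=400$ MeV, $T_c\simeq40$ MeV and $\varepsilon=0.01$. We set $4g=35.4$ MeV and $m=30$ MeV, and choose $\Lambda=1/\xi_0=300$ MeV; the numbers below depend on this choice. Equation (\ref{FT}) gives $N(0)/N_0\simeq0.61$, to be compared with their 0.55. This indicates that the static model retains most of their effect.

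Here $L\simeq1.6$ is too small for Eq.~(\ref{main}) to be controlled, but the inequalities at real $p$ remain useful. Combining Eqs.~(\ref{sided}), (\ref{two}), (\ref{FG}) and (\ref{norms}), and using $\lambda_1+\lambda_2\ge2m$, we have
\begin{equation}
\Phi(p+\Phi(p))\le F(p)\le\Gamma+K^2\left[4\Phi(p+2m)+60\Phi(3p+2m)-16\Gamma\right],
\end{equation}
with $\Gamma$ from Eq.~(\ref{gap}). In units of MeV these formulas give $42.6<F(20)<54.4$ and $33.6<F(100)<35.2$. For $\eta_1=10$ MeV and $\eta_2=50$ MeV, it follows that
\begin{equation}
0.74<\bar N/N_0<0.91 .
\end{equation}
The depression thus survives all vertex corrections at realistic coupling. This interval is too wide, however, to test the depth given by the T-approximation there.

Equation (\ref{main}) was derived for the Gaussian weight. It extends to the interacting pair field under the following hypothesis. Suppose that the correlation functions of up to six fields, at points spanning a distance $s$, differ from the Gaussian ones by at most a constant times $(gs)^\alpha$ times the sum of their massless $\phi\phi^*$ pairings, with $0<\alpha\le1$. Power counting suggests this for $\alpha<1$, because the action (\ref{GL}) is super-renormalizable with coupling proportional to $g$. We do not prove it here.

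Under this hypothesis we keep the same trial vector, for which Eqs.~(\ref{var}) and (\ref{res}) still hold. Let $\re p$ be at least a fixed fraction of $\Gamma_0$, and write
$(\re p+H/k)^{-1}=k\int_0^\infty dx\,e^{-x(k\re p+H)}$.
All distances are then exponentially restricted to $s=O(1/\Gamma_0)$, where $(gs)^\alpha=O(L^{-\alpha})$. The term $(\phi,\chi)$ changes by $O(gL^{-\alpha})$, as $s^{\alpha-1}$ is integrable at the origin. In every other term, each pairing contains a $\chi^*\chi$ contraction of size $O(g/\Gamma_0)$, and its remaining contractions are $O(1)$ in units of $\Gamma_0$. These terms also change by $O(gL^{-\alpha})$. Hence Eq.~(\ref{Fas}) holds with this larger error, and Cauchy's formula gives the same Lorentzian at any resolution that is a fixed fraction of $\Gamma_0$. We make no such claim for gluons, which introduce another scale; with gluons our results are Eqs.~(\ref{floor}) and (\ref{exist}).

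For the two simplifications that define the model we have only an estimate. The shape in Eq.~(\ref{main}) comes from modes with $q\sim\Gamma_0$. Their relaxation rate, of order $q^2/T_c$, and the curvature energy $q^2/\mu$ are both much smaller than $\Gamma_0$. Faster modes enter only through the total damping rate, which at logarithmic accuracy should not depend on whether the scattering is elastic. We therefore expect the leading law to hold in the full Nambu--Jona-Lasinio model, but have not bounded these corrections.

In summary, we have treated the static fluctuations above the color superconducting transition to all orders. They depress the averaged DOS at any coupling, with or without magnetic gluons, but never remove more than two thirds of it. For the Gaussian soft mode at small $T_c/\mu$, the pseudogap is the Lorentzian (\ref{main}), whose depth at $T_c$ is half that of the T-approximation.

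\end{document}
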